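# A short proof of the existence of bubble towers for critical equations with Hardy potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Ghoussoub, Pistoia and Vaira constructed positive bubbles and sign-changing bubble towers for the Brezis–Nirenberg problem with Hardy potential. They also showed that their range of parameters is optimal for radial solutions. We give short, self-contained proofs of both theorems in full generality. The construction inverts one fixed linear operator and determines the scales from Pohozaev's identity. It needs no splitting of the remainder, no rate for the error, no energy expansion and no distinction between dimensions.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain containing $0$, and let $\gamma<(N-2)^2/4$. For small $\varepsilon>0$ consider

$$-\Delta u-\gamma\frac{u}{|x|^2}-\varepsilon u=|u|^{p-1}u,\qquad u\in H^1_0(\Omega),\qquad p=\frac{N+2}{N-2}.\tag{1}$$

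Put

$$\Gamma=\sqrt{\tfrac{(N-2)^2}{4}-\gamma},\qquad \alpha=\Big(\tfrac{4N\Gamma^2}{N-2}\Big)^{\frac{N-2}4},\qquad W(t)=\alpha\Big(2\cosh\tfrac{2\Gamma t}{N-2}\Big)^{-\frac{N-2}2}.$$

The *bubbles* $U_\mu(x)=|x|^{-(N-2)/2}\,W(\log(\mu/|x|))$ solve the equation in $\mathbb R^N$ with $\varepsilon=0$. Let $PU_\mu\in H_0^1(\Omega)$ be the solution of $(-\Delta-\gamma|x|^{-2})PU_\mu=U_\mu^p$. Set

$$\gamma_\ell=\frac{(N-2)^2}{4}\Big(1-\frac{\ell(N-2+\ell)}{N-1}\Big),\qquad \ell\ge1 .$$

We use the following hypothesis.

**(ND)** $\Omega$ is invariant under a subgroup $\Sigma\subset O(N)$ such that, if $\gamma=\gamma_\ell$ for some $\ell$, no nonzero spherical harmonic of degree $\ell$ is $\Sigma$-invariant.

If $\gamma\ne\gamma_\ell$ for all $\ell$, every domain satisfies (ND) with the trivial group. If $\gamma=\gamma_\ell$, every domain that is *$\ell$-admissible* in the sense of [EGPV] satisfies it. Indeed, admissibility requires all invariant functions in $D^{1,2}(\mathbb R^N)$ to be $L^2$-orthogonal to $z(|x|)\Theta(x/|x|)$, for a certain $z>0$ and all spherical harmonics $\Theta$ of degree $\ell$. An invariant $\Theta\neq0$, multiplied by a radial bump function, would violate this.

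**Theorem A.** *Assume (ND). Suppose that either $k=1$ and $\gamma\le\frac{(N-2)^2}4-1$ (that is, $\Gamma\ge1$), or $k\ge2$ and $\gamma<\frac{(N-2)^2}4-4$ (that is, $\Gamma>2$). Then for every sufficiently small $\varepsilon>0$, problem (1) has a solution*

$$u_\varepsilon=\sum_{j=1}^k(-1)^{j-1}PU_{\mu_j}+r_\varepsilon,\qquad \|\nabla r_\varepsilon\|_{L^2}+\sup_{\Omega\setminus\{0\}}\frac{|r_\varepsilon|}{\sum_jU_{\mu_j}}\to0\quad(\varepsilon\to0).$$

*It is positive if $k=1$ and changes sign if $k\ge2$. The scales satisfy*

$$\begin{aligned}&\varepsilon\log(1/\mu_1)\to2m&&\text{if }\Gamma=1,\\ &m\mu_1^{2\Gamma}\sim\kappa\varepsilon\mu_1^2,\qquad(\mu_j/\mu_{j-1})^\Gamma\sim\kappa\varepsilon\mu_j^2\quad(j\ge2)&&\text{if }\Gamma>1.\end{aligned}\tag{2}$$

*Here $m=m(\Omega,\gamma)>0$ is defined in (9), and $\kappa=\frac1{2\Gamma^2\alpha^2}\int_{\mathbb R}e^{-2t}W^2dt$.*

For $\Gamma>1$, (2) gives $\mu_j\sim d_j\varepsilon^{\sigma_j}$ with $d_j>0$ and $\sigma_j=\frac{\Gamma}{2(\Gamma-1)}\big(\frac\Gamma{\Gamma-2}\big)^{j-1}-\frac12$.

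**Theorem B.** *Let $\Omega$ be the unit ball and $\gamma\ge\frac{(N-2)^2}4-4$ (that is, $\Gamma\le2$). Problem (1) has no radial sign-changing solution if $\varepsilon>0$ and*

$$\frac{\varepsilon}{\Gamma^2}+\frac N{N-2}\Big(\frac\varepsilon8\Big)^{\frac4{N-2}}<1 .$$

### Previous work

Positive solutions were obtained by minimization in [BN] for $\gamma=0$, and in [J, GR] with a Hardy potential. For $\gamma=0$, radial nonexistence in dimensions $N\le6$ is due to [ABP, AY], and towers in symmetric domains were built in [IV].

Theorems A and B contain Theorems 1.2 and 1.1 of Esposito, Ghoussoub, Pistoia and Vaira [EGPV], in the numbering of the arXiv version. Their existence proof, following [IV, MPV], splits the remainder into $k$ pieces of different sizes, which solve a triangular system. It bounds the pieces pointwise by Moser iteration and expands the energy to $k$ different orders, with separate estimates for $N\le5$, $N=6$ and $N\ge7$. For the uniform linear theory, the $C^1$ dependence on the scales and the final minimization, it refers to other papers. Their nonexistence proof rests on a complete blow-up analysis of radial solutions, which we neither need nor reprove.

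For $\gamma=0$ and $N\ge7$, Premoselli [P] replaced the splitting by a sharp pointwise linear theory, proved by an iterative bubble-tree analysis. He obtains towers at nondegenerate critical points of the Robin function without symmetry. That case lies outside (ND) and is not treated here. I know of no other proof of the theorems of [EGPV] for general $\gamma$.

### What is new

The contribution is the proofs. The pointwise smallness of $r_\varepsilon$ and the explicit range in Theorem B are by-products. There are three simplifications.

1. By homogeneity of the nonlinearity, the equation can be written exactly as a system of $k$ one-bubble equations. The domain, the scales and $\varepsilon$ enter only through a *linear* operator, which converges in norm to a diagonal one. So only the linearization at a single bubble has to be inverted.
2. To leading order, Pohozaev's quantity between two bubbles is quadratic in the solution. A relative error $o(1)$, with no rate, therefore determines it. After taking logarithms, the equations for the scales of a tower are affine up to $o(1)$.
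3. Theorem B follows from one ODE comparison at the innermost zero.

Several ingredients are borrowed. Cylindrical coordinates were used for towers in [DDM, GJP], and local Pohozaev identities replace the reduced energy in [PWY]. The remainder is measured against the sum of the bubbles in [P]. Gluing distant bumps by a contraction argument is in the spirit of [An]. The nondegeneracy of the bubble is in [DGG], and we include its proof.

Beyond this we use only textbook facts: the maximum principle, local elliptic estimates, Sturm's oscillation theorem, the Fredholm alternative, and the fixed point theorems of Banach and Brouwer.

## 2. The equation on the cylinder

Let $\mathcal C=\mathbb R\times S^{N-1}$, with $d\theta$ the normalized measure on the sphere and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\mathcal C)$. Write

$$x=e^{-t}\theta,\qquad u(x)=|x|^{-(N-2)/2}v(t,\theta).$$

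Then $\Omega\setminus\{0\}$ becomes a smooth domain $D\subset\mathcal C$. Fix $R>1$ with $\{t\ge R-1\}\subset D\subset\{t>-R\}$. The map $u\mapsto v$ is an isomorphism from $H_0^1(\Omega)$ onto $H_0^1(D)$, because $C_c^\infty(\Omega\setminus\{0\})$ is dense and, on that space,

$$\int_\Omega|\nabla u|^2=|S^{N-1}|\int_D\Big(|\nabla v|^2+\tfrac{(N-2)^2}{4}v^2\Big).$$

Problem (1) becomes

$$Lv=f(v)+\varepsilon e^{-2t}v,\quad v\in H_0^1(D),\qquad L=-\partial_t^2-\Delta_\theta+\Gamma^2,\quad f(v)=|v|^{p-1}v.\tag{3}$$

The bubble $U_\mu$ becomes $W(t-\tau)$, where $\mu=e^{-\tau}$. The function $W$ is even and satisfies

$$LW=W^p,\qquad W'^2=\Gamma^2W^2-\tfrac2{p+1}W^{p+1},\qquad \lim_{|t|\to\infty}e^{\Gamma|t|}W(t)=\alpha .$$

In particular $W$ is comparable to $e^{-\Gamma|t|}$. Constants $C$ below never depend on $\varepsilon$ or on the positions of the bubbles.

### Pohozaev's identity

Define the functions of $t$

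$$Q[v]=\frac12\int\big(v_t^2-|\nabla_\theta v|^2-\Gamma^2v^2\big)d\theta,\qquad \mathcal H=Q[v]+\int\Big(\frac{|v|^{p+1}}{p+1}+\frac\varepsilon2e^{-2t}v^2\Big)d\theta .$$

Integration by parts on the sphere gives $Q[v]'=-\int v_t\,Lv\,d\theta$. Hence

$$Lv=f(v)+\varepsilon e^{-2t}v+g\quad\Longrightarrow\quad \mathcal H'=-\int\big(\varepsilon e^{-2t}v^2+gv_t\big)d\theta.\tag{4}$$

### Green operators

The maximum principle for $L$ holds for bounded functions on $D$ or on $\mathcal C$: add $\eta\cosh\Gamma t$ and let $\eta\to0$. Thus, by exhaustion, for bounded $g$ the equation $Lv=g$ has a unique bounded solution $G_{\mathcal C}g$ on $\mathcal C$. It also has a unique bounded solution $Gg$ on $D$ vanishing on $\partial D$. The latter is $C^1$ up to $\partial D$, and we extend it by zero. We shall use the interior estimate

$$\|v\|_{C^{1,1/2}(\{|t-s|\le1/2\})}\le C\sup_{|t-s|\le1}\big(|v|+|Lv|\big).\tag{5}$$

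Let $a=a(t)\ge0$ be bounded and integrable. Then

$$|g|\le a(t)W(t-\tau)\ \text{ in }D\quad\Longrightarrow\quad|Gg|\le C\|a\|_{L^1}W(t-\tau),\tag{6}$$

and likewise for $G_{\mathcal C}$ on $\mathcal C$. Indeed, the maximum principle bounds $|Gg|$ by

$$\frac1{2\Gamma}\int_{\mathbb R} e^{-\Gamma|t-s|}a(s)W(s-\tau)\,ds,$$

and $|t-s|+|s-\tau|\ge|t-\tau|$.

The operator $K\phi=G(e^{-2t}\phi)$ is bounded for the sup norm. By (6) with $a=e^{-2t}\mathbf 1_{\{t>-R\}}$, it is also bounded for the norms $\sup|\phi|/W(t-\tau)$, uniformly in $\tau$. So for small $\varepsilon$ the series

$$G_\varepsilon=\sum_{n\ge0}(\varepsilon K)^nG$$

defines the Dirichlet inverse of $L-\varepsilon e^{-2t}$ on $D$, and it is bounded for the sup norm.

Fix $\nu\in(1/p,1)$. Let $X$ and $Y$ be the Banach spaces of continuous $\Sigma$-invariant functions on $\mathcal C$ with finite norms

$$\|\phi\|_X=\sup|\phi|/W^{\nu},\qquad\|g\|_Y=\sup|g|/W^{\nu p}.$$

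All our operators preserve $\Sigma$-invariance. Since $\nu<1$,

$$|\phi|\le CW\quad\Longrightarrow\quad\|\phi\|_X\le C^\nu\|\phi\|_\infty^{1-\nu}.\tag{7}$$

In particular, for functions bounded by $CW$, locally uniform convergence implies convergence in $X$.

If $\|g\|_Y\le1$ and $g_\tau(t,\theta)=g(t-\tau,\theta)$, then on $\mathcal C$

$$\begin{gathered}|Gg_\tau|+|G_\varepsilon g_\tau|+|G_{\mathcal C}g_\tau|\le CW(t-\tau),\\ |(G_\varepsilon-G)g_\tau|\le C\varepsilon W(t-\tau),\qquad|(G-G_{\mathcal C})g_\tau|\le Ce^{-\Gamma\tau}.\end{gathered}\tag{8}$$

The first two bounds follow from the series and from (6) with $a=W(t-\tau)^{\nu p-1}$, which is integrable because $\nu p>1$. The third holds outside $D$ by the first, since $t<R$ there. It then holds in $D$ by the maximum principle.

### The mass

Let $h$ be the bounded solution of $Lh=0$ in $D$ with $h=e^{\Gamma t}$ on $\partial D$. The maximum principle gives $C^{-1}e^{-\Gamma t}\le h\le Ce^{-\Gamma t}$. For $t\ge R-1$ the spherical mean of $h$ solves $y''=\Gamma^2y$. Therefore

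$$\int h(t,\theta)\,d\theta=me^{-\Gamma t}\quad(t\ge R-1)\qquad\text{for some }m>0.\tag{9}$$

This is the Hardy interior mass of [GR], with the sign convention of [EGPV].

## 3. One bubble

Fix an odd function $\zeta\in C_c^\infty(-1,1)$ of $t$ with $\langle W',\zeta\rangle=1$, and put

$$F(\phi)=f(\phi)+\langle\phi,\zeta\rangle\zeta .$$

The map $F:X\to Y$ is $C^1$, because $f(\phi)/W^{\nu p}=f(\phi/W^\nu)$ and $f\in C^1(\mathbb R)$. Since $W$ is even, $F(W)=W^p$, and so $W=G_{\mathcal C}F(W)$.

**Lemma 1.** *Under (ND), the operator $\mathcal M=I-G_{\mathcal C}F'(W)$ is invertible on $X$.*

*Proof.* By (5), (7), (8) and the Arzelà–Ascoli theorem, $G_{\mathcal C}:Y\to X$ is compact. So it suffices to prove injectivity. If $\mathcal M\phi=0$, then $\phi$ and $\nabla\phi$ are $O(W)$, and

$$L\phi-pW^{p-1}\phi=\langle\phi,\zeta\rangle\zeta .$$

The operator on the left annihilates $W'$, so testing with $W'$ gives $\langle\phi,\zeta\rangle=0$.

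Expand $\phi$ in spherical harmonics. A nonzero coefficient of degree $\ell$ is an $L^2(\mathbb R)$ eigenfunction of $-\partial_t^2-pW^{p-1}$, with eigenvalue $-\Gamma^2-\ell(N-2+\ell)\le-\Gamma^2$. The equations for $W$ give two eigenfunctions of this operator:

- $W^{(p+1)/2}$, which has no zero, with eigenvalue $-N^2\Gamma^2/(N-2)^2$;
- $W'$, which has one zero, with eigenvalue $-\Gamma^2$.

By Sturm's theorem these are the two lowest eigenvalues, and they are simple. The equality $\Gamma^2+\ell(N-2+\ell)=N^2\Gamma^2/(N-2)^2$ says exactly that $\gamma=\gamma_\ell$. In that case the degree $\ell$ component of $\phi(t,\cdot)$ is $\Sigma$-invariant, so it vanishes by (ND). Only $\ell=0$ remains, and $\phi=cW'$. Finally $c=\langle\phi,\zeta\rangle=0$. ∎

## 4. Gluing

Let $\mathbf t=(t_1,\dots,t_k)$ with $0=t_0<t_1<\dots<t_k$. From now on $o(1)$ denotes a quantity that tends to zero uniformly as

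$$\omega:=\varepsilon+\max_{1\le j\le k}\frac1{t_j-t_{j-1}}\to0 .$$

No relation between $\varepsilon$ and $\mathbf t$ is imposed yet. Put

$$T_j\phi=(-1)^{j-1}\phi(t-t_j,\theta),\qquad W_j=W(t-t_j),\qquad w=\Big(\sum_jW_j^p\Big)^{1/p},\qquad\chi_j=\frac{W_j}w .$$

Since $\sum_j\chi_j^p=1$, every function $v$ satisfies

$$f(v)=\sum_jf(\chi_jv).\tag{10}$$

We take the $k$ functions $T_j^{-1}(\chi_jv)$ as unknowns.

**Proposition 2.** *For small $\omega$ there are $v\in H_0^1(D)\cap C^2(D)$ and $c_1,\dots,c_k\in\mathbb R$ such that, in $D$,*

$$Lv=f(v)+\varepsilon e^{-2t}v+\sum_jc_jT_j\zeta,\tag{11}$$

$$v=\sum_j(-1)^{j-1}G(W_j^p)+\rho,\qquad|\rho|+|L\rho|=o(1)\,w.\tag{12}$$

*For fixed $\varepsilon$, the function $v$ depends continuously on $\mathbf t$ in the sup norm.*

*Proof.* Define a matrix of linear operators $A:Y^k\to X^k$ by

$$A_{ij}g=T_i^{-1}\big(\chi_i\,G_\varepsilon T_jg\big).$$

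We solve $\Phi=AF(\Phi)$ for $\Phi=(\phi_1,\dots,\phi_k)$ near $\mathbf W=(W,\dots,W)$. Here $F$, $G_{\mathcal C}$ and $\mathcal M$ act on $k$-tuples componentwise.

*Step 1: $\|A-G_{\mathcal C}\|=o(1)$.* Let $\|g\|_Y\le1$. By (8),

$$|\chi_iG_\varepsilon T_jg|\le CW_iW_j/w\le C\min(W_i,W_j).$$

Thus $|A_{ij}g|\le CW$ for all $i,j$, and $\|A_{ij}g\|_\infty=o(1)$ for $i\ne j$. For the diagonal terms, note that $0\le1-\chi_j\le\sum_{i\ne j}\chi_i$, because $\sum_i\chi_i\ge\sum_i\chi_i^p=1$. Using (8) again,

$$\|A_{jj}g-G_{\mathcal C}g\|_\infty\le\|(G_\varepsilon-G_{\mathcal C})T_jg\|_\infty+\sum_{i\ne j}\|A_{ij}g\|_\infty=o(1).$$

The claim now follows from (7).

*Step 2: the fixed point.* The map $\Psi(\Phi)=\Phi-\mathcal M^{-1}(\Phi-AF(\Phi))$ satisfies

$$\Psi'(\Phi)=\mathcal M^{-1}\big(AF'(\Phi)-G_{\mathcal C}F'(\mathbf W)\big),\qquad\Psi(\mathbf W)-\mathbf W=\mathcal M^{-1}(A-G_{\mathcal C})F(\mathbf W).$$

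By Step 1 and the continuity of $F'$, there is a fixed closed ball about $\mathbf W$ on which $\|\Psi'\|\le\frac12$ for small $\omega$. Moreover $\Psi$ moves the centre by $o(1)$. So $\Psi$ has a unique fixed point in this ball. It satisfies $\Phi=AF(\Phi)$ and $\|\Phi-\mathbf W\|=o(1)$.

Each $g\in Y$ is uniformly continuous, so $G_\varepsilon T_jg$ depends continuously on $t_j$ in the sup norm. Hence $A_{ij}g$ depends continuously on $\mathbf t$ locally uniformly, and therefore in $X$ by (7). Thus $\Psi$ is a uniform contraction whose value at each point is continuous in $\mathbf t$. Its fixed point is then continuous in $\mathbf t$.

*Step 3: the function $v$.* Put

$$v=G_\varepsilon\sum_jT_jF(\phi_j),\qquad c_j=\langle\phi_j,\zeta\rangle .$$

Then $v$ is continuous in $\mathbf t$ in the sup norm, and $|v|\le Cw$ by (8). The equation $\Phi=AF(\Phi)$ says that $T_j\phi_j=\chi_jv$. By (10), $\sum_jT_jf(\phi_j)=f(v)$, which proves (11).

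Next, $g_j:=F(\phi_j)-W^p$ is $o(1)$ in $Y$, and

$$\rho=G\Big(\varepsilon e^{-2t}v+\sum_jT_jg_j\Big).$$

So (12) follows from (6) and (8). By (5), the functions $v$, $G(W_j^p)$ and their gradients decay exponentially, so $v$, $G(W_j^p)$ and $\rho$ lie in $H_0^1(D)$. The right side of (11) is $C^1$, so $v\in C^2(D)$. ∎

We make (12) more explicit. On $\partial D$ we have $W_j=(\alpha+o(1))e^{\Gamma(t-t_j)}$. The maximum principle gives

$$W_j-G(W_j^p)=(\alpha+o(1))e^{-\Gamma t_j}h\quad\text{in }D.$$

Also $e^{-\Gamma t_1}h\le CW_1$ in $D$, and $e^{-\Gamma t_j}=o(e^{-\Gamma t_1})$ for $j\ge2$. Hence, in $D$,

$$v=\sum_j(-1)^{j-1}W_j-\alpha e^{-\Gamma t_1}h+o(1)\,w,\qquad|v|+|Lv|\le Cw.\tag{13}$$

In particular, $T_j^{-1}v\to W$ locally uniformly as $\omega\to0$.

## 5. Proof of Theorem A

It remains to choose $\mathbf t$ so that all $c_j$ vanish. Put

$$s_1=R,\qquad s_j=\frac{t_{j-1}+t_j}2\quad(j\ge2),\qquad I_j=\int_{s_j}^\infty\!\!\int e^{-2t}v^2\,d\theta\,dt .$$

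Since $\mathcal H(+\infty)=0$, integrating (4) from $s_j$ to $\infty$ gives

$$\mathcal H(s_j)-\varepsilon I_j=\sum_{i\ge j}c_i\langle v_t,T_i\zeta\rangle .$$

Here $\langle v_t,T_i\zeta\rangle=-\langle T_i^{-1}v,\zeta'\rangle\to-\langle W,\zeta'\rangle=1$. The system is triangular, so for small $\omega$,

$$v\text{ solves (3) whenever }\ \mathcal H(s_j)=\varepsilon I_j\ \text{ for }j=1,\dots,k.\tag{14}$$

We now compute both sides.

**Lemma 3.** *As $\omega\to0$,*

$$\mathcal H(s_1)\sim2\Gamma^2\alpha^2m\,e^{-2\Gamma t_1},\qquad\mathcal H(s_j)\sim2\Gamma^2\alpha^2e^{-\Gamma(t_j-t_{j-1})}\quad(j\ge2).$$

*If $\Gamma>1$, then $I_j\sim2\Gamma^2\alpha^2\kappa\,e^{-2t_j}$. If $\Gamma=1$ and $k=1$, then $I_1\sim\alpha^2t_1e^{-2t_1}$.*

*Proof.* Let $\delta_1=\alpha e^{-\Gamma t_1}$, and $\delta_j=\alpha e^{-\Gamma(t_j-t_{j-1})/2}$ for $j\ge2$. On $\{|t-s_j|\le1\}$ we have $w\le C\delta_j$. Hence

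$$\mathcal H(s_j)=Q[v](s_j)+o(\delta_j^2).$$

By (13) we have the uniform limits

$$\frac{v}{\delta_1}\to e^{\Gamma t}-h\quad(|t-R|\le1),\qquad\frac{(-1)^{j-1}v(s_j+t,\theta)}{\delta_j}\to e^{\Gamma t}-e^{-\Gamma t}\quad(|t|\le1,\ j\ge2).$$

By (5), they also hold in $C^1$ on the slabs of half the width. So it suffices to evaluate $Q$ on the limits.

Directly, $Q[e^{\Gamma t}-e^{-\Gamma t}]=2\Gamma^2$ and $Q[e^{\Gamma t}]=0$. Also $Q[h]=0$, since it is constant (because $Lh=0$) and tends to $0$ at infinity. Only the cross term remains in $Q[e^{\Gamma t}-h]$, and (9) gives

$$Q[e^{\Gamma t}-h]=e^{\Gamma t}\int(\Gamma^2h-\Gamma h_t)\,d\theta=2\Gamma^2m .$$

This proves the formulas for $\mathcal H$.

For $t\ge s_j$ we have $|v|\le Cw\le C\min(1,e^{\Gamma(t-t_j)})$. If $\Gamma>1$, the function $e^{-2t}\min(1,e^{2\Gamma t})$ is integrable on $\mathbb R$. Dominated convergence then gives

$$e^{2t_j}I_j=\int_{s_j-t_j}^\infty\!\int e^{-2t}(T_j^{-1}v)^2\,d\theta\,dt\to\int_{\mathbb R}e^{-2t}W^2dt=2\Gamma^2\alpha^2\kappa .$$

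If $\Gamma=k=1$, then (13) gives $e^{t_1-t}v=(1+o(1))e^{t_1-t}W_1+O(e^{-2t})$. The last term is bounded in $L^2(\{t>R\})$. The squared norm of $e^{t_1-t}W_1$ there is $\int_{R-t_1}^\infty e^{-2t}W^2dt\sim\alpha^2t_1$. Hence $e^{2t_1}I_1\sim\alpha^2t_1$. ∎

**Choice of the scales.** For small $\omega$, define $E_j(\mathbf t)=\log\big(\varepsilon I_j/\mathcal H(s_j)\big)$. By Proposition 2, (5) and (13), $v$ depends continuously on $\mathbf t$ in $C^1(\{t\ge R\})$. So $E=(E_1,\dots,E_k)$ is continuous. By (14) we need a zero of $E$.

If $\Gamma=1$, and so $k=1$, Lemma 3 gives

$$E_1=\log\frac{\varepsilon t_1}{2m}+o(1).$$

For small $\varepsilon$ this changes sign on $[m/\varepsilon,3m/\varepsilon]$. It therefore has a zero there, and at that zero $\varepsilon t_1\to2m$.

If $\Gamma>1$, Lemma 3 gives

$$\begin{aligned}E_1&=2(\Gamma-1)t_1+\log(\kappa\varepsilon/m)+o(1),\\E_j&=(\Gamma-2)t_j-\Gamma t_{j-1}+\log(\kappa\varepsilon)+o(1)\qquad(j\ge2).\end{aligned}$$

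Recall that $\Gamma>2$ if $k\ge2$. Thus $E(\mathbf t)=B(\mathbf t-\mathbf t^*)+o(1)$, where $B$ is a fixed invertible triangular matrix and

$$t_1^*=\frac{\log(m/(\kappa\varepsilon))}{2(\Gamma-1)},\qquad t_j^*-t_{j-1}^*=\frac{2t_{j-1}^*+\log(1/(\kappa\varepsilon))}{\Gamma-2}\quad(j\ge2).$$

All these quantities tend to $+\infty$ as $\varepsilon\to0$. Hence $\omega\to0$ uniformly on the ball $|\mathbf t-\mathbf t^*|\le1$. For small $\varepsilon$, the continuous map

$$\mathbf t\mapsto\mathbf t-B^{-1}E(\mathbf t)=\mathbf t^*+o(1)$$

sends this ball into itself. Brouwer's theorem gives a zero of $E$.

In both cases $v$ solves (3), and $\mu_j=e^{-t_j}$ satisfies (2).

**Shape of the solution.** Under the change of variables, $G(W_j^p)$ corresponds to $PU_{\mu_j}$ and $\rho$ to $r_\varepsilon$. So (12) gives the pointwise estimate in Theorem A. It also gives the $H^1_0$ estimate, because

$$\int_D\big(|\nabla\rho|^2+\Gamma^2\rho^2\big)=\int_D\rho\,L\rho=o(1)\int_{\mathcal C}w^2=o(1).$$

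**Sign.** If $k\ge2$, then $v$ changes sign, since $v(t_j,\theta)\to(-1)^{j-1}W(0)$.

If $k=1$, let $v^-=\max(-v,0)$ and $\beta=\sup_D v^-/W_1$. Since $G(W_1^p)\ge0$, (12) gives $\beta=o(1)$. By (3), the maximum principle and (6),

$$v^-\le G\big((v^-)^p+\varepsilon e^{-2t}v^-\big)\le C(\beta^p+\varepsilon\beta)W_1 .$$

So $\beta\le C(\beta^{p-1}+\varepsilon)\beta$, which forces $\beta=0$ for small $\varepsilon$. Thus $v\ge0$, and $v>0$ by the strong maximum principle. Theorem A is proved. ∎

## 6. Proof of Theorem B

Suppose that a radial sign-changing solution exists for some $\varepsilon$ in the stated range. In particular $\varepsilon<\Gamma^2$. The corresponding $v\in H_0^1(0,\infty)$ is $C^2$, tends to $0$ at infinity, and solves

$$v''=\big(\Gamma^2-|v|^{p-1}-\varepsilon e^{-2t}\big)v .$$

Its zeros are simple, by ODE uniqueness. Between two consecutive zeros, at a maximum point of $|v|$, the equation gives

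$$|v|^{p-1}\ge\Gamma^2-\varepsilon.\tag{15}$$

Since $v\to0$, there are only finitely many zeros. Let $0\le z_0<z$ be the last two, and let $\delta=|v'(z)|>0$.

Because $\Gamma\le2$, we have $|v|''\le4|v|$ on $(z_0,z)$ and on $(z,\infty)$. Variation of constants, starting from $z$ in either direction, yields

$$|v(t)|\le\frac\delta2\sinh(2|t-z|)\le\frac\delta4e^{2|t-z|}\qquad(t\ge z_0).\tag{16}$$

The function $\mathcal H$ is integrable, since $v\in H^1$. So (4) gives

$$\mathcal H(t)=\frac{v'^2}2-\frac{\Gamma^2v^2}2+\frac{|v|^{p+1}}{p+1}+\frac\varepsilon2e^{-2t}v^2=\varepsilon\int_t^\infty e^{-2s}v^2\,ds.\tag{17}$$

Let $M=\max_{[z,\infty)}|v|$. At a point $t$ where this maximum is attained, the right side of (17) is at most $\frac\varepsilon2e^{-2t}M^2$. Therefore

$$M^{p-1}\le\frac{p+1}2\Gamma^2=\frac{N\Gamma^2}{N-2}.$$

Now evaluate (17) at $z$, use (16), and substitute $y=\frac\delta4e^{2(s-z)}$:

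$$\frac{\delta^2}2\le\varepsilon\int_z^\infty e^{-2s}\min\Big(M,\frac\delta4e^{2(s-z)}\Big)^2ds\le\frac{\varepsilon\delta e^{-2z}}8\int_0^\infty\frac{\min(M,y)^2}{y^2}\,dy=\frac{\varepsilon\delta Me^{-2z}}4 .$$

Thus $\delta e^{2z}\le\varepsilon M/2$. By (16), $|v|\le\varepsilon M/8$ on $[z_0,z]$. Then (15) gives

$$\Gamma^2-\varepsilon\le\Big(\frac{\varepsilon M}8\Big)^{p-1}\le\frac{N\Gamma^2}{N-2}\Big(\frac\varepsilon8\Big)^{\frac4{N-2}},$$

contrary to the assumption on $\varepsilon$. ∎

**Remark.** The same argument recovers the result of [CL] that the ball has no positive radial solution for small $\varepsilon$ when $\Gamma<1$. Such a solution satisfies $v(t)\le v'(0)\sinh(\Gamma t)/\Gamma$, and (17) at $t=0$ then forces $\varepsilon\ge2(1-\Gamma^2)$. So both ranges of $\gamma$ in Theorem A are optimal for radial solutions.
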